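\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sa}{\mathsf a}
\newcommand{\jn}{\langle\nabla\rangle}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rotating Shallow Water System with Vorticity]{On the Lifespan of Classical Solutions of the Rotating Shallow Water System with General Vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rotating Shallow Water system; lifespan; relative vorticity; Klein-Gordon equations; geostrophic adjustment.}

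\begin{abstract}
We prove that small, smooth, integrable solutions of the two dimensional inviscid Rotating Shallow Water system with relative vorticity of size $\ep$ remain classical up to time $\ep^{-3+\eta}$, for any $\eta>0$. No symmetry, sign or balance condition is imposed, and the data may be as large as $\ep^\eta$. Earlier bounds stop at about the turnover time $\ep^{-1}$, and without rotation data of size $\ep$ can break down at time $\ep^{-2}$. We also show that the flow adjusts to geostrophic balance. The estimates are uniform with respect to the vorticity gradient. They combine material derivatives, normal forms, a local energy estimate along particle paths, and a cancellation that removes the unbounded part of the velocity gradient.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Rotating Shallow Water (RSW) system is the simplest model of the atmosphere and ocean in which slow vortices coexist with fast inertia-gravity waves (\cite{Pedlosky}). With all physical constants normalized, the height $h=1+\rho$ and the velocity $u=(u^1,u^2)$ on $\R^2$ obey
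\begin{align}
\label{RSWh}\partial_t\rho+\dv(hu)&=0,\\
\label{RSWu}\partial_tu+u\cdot\nabla u+\nabla\rho+u^\perp&=0,
\end{align}
where $u^\perp=(-u^2,u^1)$. We write $U=(\rho,u)$. The relative vorticity $\theta:=\curl u-\rho$ satisfies
\begin{equation}\label{theta}\partial_t\theta+\dv(\theta u)=0,\end{equation}
so the flow transports both the measure $\theta\,dx$ and the function $\theta/h$.

Cheng and Xie \cite{CX} proved that small localized solutions with $\theta\equiv0$ are global. For data of size $\delta$ with relative vorticity of size $\ep$, they obtained existence up to time $C\ep^{-1/(1+C\delta)}$, which is slightly less than one turnover time of the vortices. Our main result follows the solution through almost $\ep^{-2}$ turnovers.

\begin{theorem}\label{mainTh}
Let $0<\eta\le1$ and let $N\ge500/\eta$ be an integer. There is $\ep_0>0$ such that the following holds for $0<\ep\le\ep_0$. If
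\begin{equation}\label{data}
\|U(0)\|_{H^N}+\|U(0)\|_{W^{N,1}}\le\ep^\eta,\qquad
\|\theta(0)\|_{L^1}+\|\theta(0)\|_{L^\infty}\le\ep,
\end{equation}
then (\ref{RSWh}), (\ref{RSWu}) has a unique classical solution $U\in C([0,T];H^N)$ with
\[T=\ep^{-3+\eta}.\]
On this interval $\|(\partial_t+u\cdot\nabla)^jU\|_{H^1}\le\ep^{\eta/2}$ for $0\le j\le400/\eta$. Moreover, let $U^G=(\psi,\nabla^\perp\psi)$, $\psi=(\Delta-1)^{-1}\theta$, be the geostrophic state with the same relative vorticity as $U$. Then
\begin{equation}\label{adjust}
\|U(t)-U^G(t)\|_{L^\infty}\le\ep^{2-\eta}+b(t),\qquad\text{where}\quad\int_0^Tb(t)\,dt\le\ep^{\eta/2}.
\end{equation}
\end{theorem}

The theorem follows from Lemmas \ref{lemDecay} and \ref{lemEnergy} below. Estimate (\ref{adjust}) is a rigorous form of nonlinear geostrophic adjustment; see \cite{RZB} for the formal theory. Applying Theorem \ref{mainTh} with $C\ep$ and $\eta/2$ in place of $\ep$ and $\eta$ gives the following statement for an arbitrary profile.

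\begin{theorem}\label{profileTh}
For every Schwartz function $U_*$ and every $\eta>0$, the solution with initial data $\ep U_*$ is classical on $[0,\ep^{-3+\eta}]$ for all sufficiently small $\ep$.
\end{theorem}

Without the Coriolis force this is false, since solutions can then break down at a time of order $\ep^{-2}$ (Rammaha \cite{Rammaha}, Alinhac \cite{Alinhac}). Thus rotation delays breakdown for all profiles, and not only for those with $\theta\equiv0$. For large RSW data singularities do form \cite{CQX,HX,ChenXie}. Other regimes of long time existence are studied in \cite{Babin,ChTa}.

The inverse size of the vorticity is the usual limit of long time results for fluids that carry both waves and vortices. It appears in the work of Sideris \cite{Sideris} and Hou and Yin \cite{HY} on compressible Euler flows, of Ionescu and Lie \cite{IL} and Sun \cite{Sun} on Euler-Maxwell systems, and of Ginsberg and Pusateri \cite{GP} on water waves. In two dimensions, comparison with the incompressible limit gains a factor $\log\log(1/\ep)$; see \cite{DH,HS}. The obstacle is that Sobolev norms of the vorticity have only a double exponential bound in $\ep t$. We know of no earlier result for general RSW data that exceeds $\ep^{-1}$ by a power. In the scaling $U=\ep\tilde U(\ep t,x)$, where the Rossby and Froude numbers equal $\ep$, Theorem \ref{profileTh} gives the lifespan $\ep^{-2+\eta}$ for ill-prepared data of order one.

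Our proof controls $\theta$ uniformly only in $L^1\cap L^\infty$, as in Yudovich's theory, and measures smoothness by material derivatives. That such derivatives are well behaved for bounded vorticity is known for incompressible flow from Chemin \cite{Chemin} and Gamblin \cite{Gamblin}. Energies built from them are common in free boundary problems (e.g. \cite{Lindblad}). The argument has four parts.

First, high material derivatives are integrable in time with values in $L^\infty$. This uses the Klein-Gordon structure found in \cite{CX} and Shatah's normal form \cite{Shatah}. Second, the top order energy would naively grow at rate $\ep$. The symmetric Lagrangian form of the equations (cf. \cite{FR}) and a modified energy (cf. \cite{HITW}) reduce the rate to $\ep^2$, with a density concentrated near the vorticity. Third, a Morawetz estimate \cite{Morawetz} centered on particle paths shows that the waves spend only a fraction $\ep$ of their time there. Integrating it against the measure $|\theta|\,dx$, in the spirit of interaction estimates \cite{CKSTT}, gives the rate $\ep^3$. Fourth, $\nabla u$ is not uniformly bounded, and log-Lipschitz coefficients in general cause a loss of derivatives \cite{CL}. We show that, when tested against two waves, the unbounded part of $\nabla u$ is a time derivative up to harmless terms.

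We add two comments on the scope of the result. Hypothesis (\ref{data}) ties the size of the data to a power of $\ep$, however small, so we do not improve the bound of \cite{CX} when $\ep\to0$ with $\delta$ fixed. Also, we do not know whether the exponent $3$ is sharp. It has the following heuristic meaning. The curvature of a sound ray equals the vorticity (cf. \cite{Dysthe}), so a vortex filament can hold a ray on a loop of length $\ep^{-1}$. Each passage through a vortex can then change its frequency by a relative amount $\ep^2$.

The paper is organized as follows. Section 2 derives the equations and the energy identity for material derivatives. Section 3 recalls the local theory and collects elliptic estimates. Theorem \ref{mainTh} is proved in Section 4, using two propositions. The local energy estimate is proved in Section 5, and the cancellation for $\nabla u$ in the Appendix.

\section{Reformulation of the Problem}

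Let $D=\partial_t+u\cdot\nabla$ and $U_j=(\rho_j,u_j)=D^jU$. Subscripts on $U,\rho,u$ always count material derivatives. Put $\jn=(1-\Delta)^{1/2}$ and
\[M=\operatorname{diag}(h^{-1},1,1),\qquad\cL U=(\dv u,\nabla\rho+u^\perp),\qquad\Theta U=\curl u-\rho.\]
The RSW system reads $MU_1+\cL U=0$, that is,
\begin{equation}\label{first}\dv u=-\rho_1/h,\qquad\nabla\rho=-u_1-u^\perp.\end{equation}
A direct computation gives
\begin{equation}\label{alg}\cL^*=-\cL,\qquad\Theta\cL=0,\qquad\Theta^*\Theta-\cL^2=1-\Delta.\end{equation}

We need some bookkeeping. A \emph{factor} is a component of $U_a$ or of $\nabla U_a$. Its \emph{rank} is $a$ in the first case and $a+1$ in the second. Its \emph{order} is $a+1$ in both cases. The rank counts derivatives, and the order counts the powers of $\ep$ expected in a flow without waves. A \emph{monomial} is a product of factors with a smooth coefficient $\gamma(\rho)$. Its \emph{degree} is the number of factors, and its rank and order are the sums of those of the factors. We call one factor of largest rank \emph{principal}, and the rest of the monomial the \emph{cofactor}.

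\begin{lemma}\label{lemEq}
For $j\ge0$,
\begin{equation}\label{eqj}MU_{j+1}+\cL U_j=F_j=(F_j^\rho,F_j^u),\qquad\Theta U_j=G_j,\end{equation}
where $F_0=0$, $G_0=\theta$, and the following holds for $j\ge1$.
\begin{itemize}
\item[(i)] $F_j$ and $G_j$ are sums of monomials of degree $\ge2$, order $\ge j+1$ and rank $\le j+1$, whose factors have rank $\le j$. The only factor of rank $0$ that occurs is $\rho$.
\item[(ii)] The monomials of $F_j$ have rank $j+1$ and no factor of rank $0$.
\item[(iii)] For $j\ge2$, $F_j^\rho-(j+1)\tr(\nabla u\nabla u_{j-1})$ is a sum of monomials with cofactors of order $\ge2$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $D\partial_if=\partial_iDf-\partial_iu\cdot\nabla f$, the operator $D$ raises the rank of a monomial by one and its order by at least one. By (\ref{first}), $G_1=-\dv u-\rho_1=-\rho\rho_1/h$. Claims (i) and (ii) follow by induction from
\[F_{j+1}=DF_j+[\cL,u\cdot\nabla]U_j-(DM)U_{j+1},\qquad G_{j+1}=DG_j+[\Theta,u\cdot\nabla]U_j.\]
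In particular $F^\rho_{j+1}=DF_j^\rho+\tr(\nabla u\nabla u_j)+\rho_1\rho_{j+1}/h^2$. Hence the monomials of $F_j^\rho$ with a cofactor of order $1$ are the products of $\nabla u$ with $\nabla u_{j-1}$, and the recursion gives their sum.
\end{proof}

Let $\cJ=\jn^{-2}\cL$, a multiplier of order $-1$. By (\ref{alg}) and (\ref{eqj}),
\begin{equation}\label{ell}U_j=\cJ(MU_{j+1}-F_j)+\jn^{-2}\Theta^*G_j.\end{equation}
For $j=0$ this says $U-U^G=\cJ MU_1$.

The energy identity is best derived from the potential energy. For vector fields $\xi_i$ define the symmetric forms
\[V_d(\xi_1,\dots,\xi_d)=\frac12\int h^2\,\partial_{s_1}\cdots\partial_{s_d}\Big|_{s=0}\det\Big(I+\sum_is_i\nabla\xi_i\Big)^{-1}dx.\]
Expanding $(1+\tr A+\det A)^{-1}$ we find $V_1(\xi)=-\frac12\int h^2\dv\xi$ and
\begin{align}
\label{V2}V_2(v,v)&=\int h^2\big((\dv v)^2-\det\nabla v\big),\\
\label{V3}V_3(u,v,v)&=\int h^2\Big(-2\tr(\nabla u\nabla v)\dv v+\dv u\,\big(2\det\nabla v-(\dv v)^2\big)\Big).
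\end{align}

\begin{lemma}\label{lemId}
Let $n\ge8$ and $v=u_{n-1}$. Then
\begin{equation}\label{Eid}
\ddt\mathcal E_n=\Big(n+\frac12\Big)V_3(u,v,v)+\mathcal R_n,\qquad
\mathcal E_n=\frac12\int h|u_n|^2+\frac12V_2(v,v)+\mathcal C_n.
\end{equation}
Here $\mathcal C_n$ and $\mathcal R_n$ are sums of terms $\int mf_1f_2$, where $f_1,f_2$ are factors of rank at most $n-1$ and $n$ respectively, and $m$ is a monomial whose factors have rank at most $(n+1)/2$. The order of $m$ is at least $1$ in $\mathcal C_n$ and at least $3$ in $\mathcal R_n$.
\end{lemma}
\begin{proof}
If $\Phi$ is the flow map, then $(h\circ\Phi)\det\nabla\Phi=h(0)$. So $V_d$ is the $d$-th variation of $\frac12\int h(0)^2/\det\nabla\Phi$ in the directions $\xi_i\circ\Phi$, and the chain rule gives
\[\ddt V_d(\xi_1,\dots,\xi_d)=V_{d+1}(u,\xi_1,\dots,\xi_d)+\sum_iV_d(\xi_1,\dots,D\xi_i,\dots,\xi_d).\]
Let $\sa_0=V_2$, and let $\sa_{i+1}$ be the time derivative of $\sa_i$ computed on arguments with $D\xi=0$. Each $\sa_i$ is a symmetric bilinear form in the gradients of its arguments, with coefficients of order $i$, and $\sa_1=V_3(u,\cdot,\cdot)$.

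Equation (\ref{RSWu}) says $\int h(u_1+u^\perp)\cdot\xi+V_1(\xi)=0$. Differentiate $n$ times for compactly supported $\xi$ with $D\xi=0$:
\[\int h(u_{n+1}+u_n^\perp)\cdot\xi+\sa_0(v,\xi)+n\sa_1(u_{n-2},\xi)+\binom n2\sa_2(u_{n-3},\xi)+\mathsf r(\xi)=0.\]
Here $\mathsf r(\xi)$ is a sum of terms $V_{d+1}(u_{a_1},\dots,u_{a_d},\xi)$ with $\sum(a_i+1)=n$ and all $a_i\le n-4$. At a given time $\xi$ is arbitrary, so by density we may take $\xi=u_n$. The first term becomes $\ddt\frac12\int h|u_n|^2$. For the others use
\begin{align*}
\sa_0(v,u_n)&=\tfrac12\tfrac d{dt}\sa_0(v,v)-\tfrac12\sa_1(v,v),\\
\sa_1(u_{n-2},u_n)&=\tfrac d{dt}\sa_1(u_{n-2},v)-\sa_1(v,v)-\sa_2(u_{n-2},v),\\
\sa_2(u_{n-3},u_n)&=\tfrac d{dt}\sa_2(u_{n-3},v)-\sa_2(u_{n-2},v)-\sa_3(u_{n-3},v),\\
\sa_2(u_{n-2},v)&=\tfrac12\tfrac d{dt}\sa_2(u_{n-2},u_{n-2})-\tfrac12\sa_3(u_{n-2},u_{n-2}),\\
\mathsf r(u_n)&=\tfrac d{dt}\mathsf r(v)-\mathsf r'(v).
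\end{align*}
The form $\mathsf r'$ is like $\mathsf r$, with $\sum(a_i+1)=n+1$ and $a_i\le n-3$. Removing its largest factor $\nabla u_{a_i}$ leaves a monomial of order at least $3$. Collecting terms gives (\ref{Eid}).
\end{proof}

\section{Local Wellposedness and A Priori Bounds}

In the variables $(2\sqrt h-2,u)$ the system is symmetric hyperbolic. By \cite{Kato,Majda}, the data (\ref{data}) generate a unique local solution in $\bigcap_jC^j_tH^{N-j}$. While $|\rho|\le1/2$ it satisfies
\begin{equation}\label{HN}\|U(t)\|_{H^N}\le C\|U(0)\|_{H^N}\exp\Big(C\int_0^t\|\nabla U\|_\infty\,ds\Big),\end{equation}
and it can be continued as long as the right side stays bounded. Here $\|\cdot\|_q$ is the norm of $L^q(\R^2)$.

Fix an even integer $k\in[450/\eta,450/\eta+2]$, so that $N\ge k+4$. This regularity justifies all the computations below. From now on put
\[\delta=\ep^{\eta/2},\qquad X(t)=\sup_{s\le t}\Big(\sum_{j<k}\|U_j(s)\|_{H^1}+\|U_k(s)\|_2\Big).\]
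Each $U_j$ is a polynomial, without constant term, in spatial derivatives of $U$ of order at most $j$. Hence
\begin{equation}\label{init}\|U_j(0)\|_{L^1}+\|U_j(0)\|_{H^2}\lesssim\delta^2,\qquad j\le k+1.\end{equation}
In the rest of the paper we assume that the solution exists on $[0,T]$, with
\begin{equation}\label{boot}T\le\ep^{-3+\eta},\qquad X(T)\le\delta,\qquad|\rho|\le1/2.\end{equation}
Note that $\ep\le\delta^2$ and $\ep^3T\le\delta^2$.

Constants in $\lesssim$ may depend on $\eta$, $N$ and Lebesgue exponents. We write $A\la B$ if, for every $\nu>0$, $A\le\ep^{-\nu}B$ once $\ep$ is small in terms of $\nu$, uniformly in time and in the solution. Let $P_{\le\lambda}$ be a smooth radial cutoff, equal to $1$ for $|\xi|\le\lambda$ and to $0$ for $|\xi|\ge2\lambda$, and let $P_{>\lambda}=1-P_{\le\lambda}$. Fourier multipliers with symbols in the standard class $S^0$ are bounded on $L^q$, $1<q<\infty$, and on $L^2(\omega\,dx)$ for Muckenhoupt weights $\omega\in A_2$ (\cite{Stein}).

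For $n\in\{k,k+1\}$ set $\Psi_n=(U_n,\nabla U_{n-1},U_{n-1})$, and put
\[\Psi=\Psi_k,\qquad A_k=\delta,\qquad A_{k+1}=\delta+\|U_{k+1}\|_2.\]

\begin{lemma}\label{lemEll}
Let $2\le q<\infty$ and $n\in\{k,k+1\}$. Under (\ref{boot}):
\begin{itemize}
\item[(i)] $\|\theta\|_1+\|\theta\|_\infty\lesssim\ep$. Factors of rank $\le n-1$ are $O(A_n)$ in $L^q$, and $\|\Psi_n\|_2\lesssim A_n$. Also $\|U_j\|_\infty\lesssim\delta$ for $j\le k-2$.
\item[(ii)] $X(T)\lesssim\delta^2+\sup_{[0,T]}\|U_k\|_2$, and $\mathcal E_n=\frac12\|U_n\|_2^2+O(\delta A_n^2)$.
\item[(iii)] $\nabla\rho$, $\dv u$ and $\curl u$ are $O(\delta)$ in $L^2\cap L^\infty$. With $C$ independent of $q$ and $\Lambda\ge2$,
\[\|\nabla u\|_q\le Cq,\qquad\|\nabla P_{\le\Lambda}u\|_\infty\le C\log\Lambda.\]
Finally $K:=2+\sup_{[0,T]}\|\nabla u\|_\infty\le Ce^{CT}$.
\end{itemize}
\end{lemma}
\begin{proof}
The bound on $\theta$ follows from (\ref{theta}). By (\ref{ell}),
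\begin{equation}\label{ellq}\|U_j\|_{W^{1,q}}\lesssim\|U_{j+1}\|_q+\|F_j\|_q+\|G_j\|_q.\end{equation}
Sobolev's inequality gives $\|U_j\|_q\lesssim\delta$ for $j\le k-1$. Induction on $j$ in (\ref{ellq}), for all $q$ at once, gives $\|\nabla U_j\|_q\lesssim\delta$ for $j\le k-2$. This proves (i) for $n=k$ and shows $\|F_j\|_q+\|G_j\|_q\lesssim\delta^2$ for $j\le k-1$. Next, (\ref{ellq}) gives $\|\Psi_k\|_q\lesssim\|U_k\|_{H^1}+\delta$ and
\[\|U_k\|_{H^1}\lesssim\|U_{k+1}\|_2+\delta\|\Psi_k\|_4+\delta^2.\]
Absorbing the middle term proves (i) for $n=k+1$.

The bound on $X$ follows from (\ref{ellq}) with $q=2$, by downward induction. For $\mathcal E_n$ use (\ref{V2}), $\int\det\nabla v=0$, $\dv v=F^\rho_{n-1}-\rho_n/h$ and (i).

The first claim in (iii) follows from (\ref{first}) and $\curl u=\theta+\rho$. The next two are the Calder\'on-Zygmund and Bernstein inequalities. They give $\|\nabla u\|_\infty\lesssim\log(e+\|u\|_{H^3})$ as in \cite{BKM}, and (\ref{HN}) with Gronwall's lemma then bounds $K$.
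\end{proof}

We next use a substitute for $L^\infty$ that is preserved by singular integrals. Write $f\preceq m$ if
\[\|f\|_q\la\ep^{-6/q}m\qquad\text{for each }q\in[2,\infty).\]
This relation is preserved by $S^0$ multipliers and by multiplication with bounded functions. H\"older's and Sobolev's inequalities give the following rules.
\begin{itemize}
\item If $f\preceq m$ and $f'\preceq m'$, then $ff'\preceq mm'$.
\item If $\|f\|_2\lesssim1$, then $f\preceq\ep^3+\|f\|_\infty$.
\item If $f,\nabla f\preceq m$, then $\|f\|_\infty\la m$.
\item If $f\preceq m$ and $1\le r<\infty$, then $\|fg\|_r\la m(\|g\|_r+\|g\|_{2r})$.
\end{itemize}
For $2\le l\le k-2$ define
\[\beta_l(t)=\ep^3+\max_{2\le j\le l}\|U_j(t)\|_\infty\lesssim\delta.\]

\begin{lemma}\label{lemSize}
A monomial of order $s$ whose factors have rank $\le l$ is $\preceq\ep^{\min(s,3)}+\beta_l$. If its degree is at least $2$, it is $\preceq\ep^{\min(s,3)}+\delta\beta_l$. Also $\|U\|_\infty\la\ep+\beta_l$ and $\|U_1\|_\infty\la\ep^2+\beta_l$.
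\end{lemma}
\begin{proof}
Let $a=\|U_1\|_\infty\lesssim\delta$. By (\ref{ell}) with $j=0$ we have $U,\nabla U\preceq\ep+a$. With $j=1$ it then gives $U_1,\nabla U_1\preceq\beta_l+(\ep+a)^2$. So $a\la\beta_l+\ep^2+\delta a$, and the last term is absorbed. This proves the claims for factors of order $1$ and $2$. For $2\le j\le l$ we have $U_j\preceq\beta_l$. Since $F_j$ and $G_j$ have order at least $3$, induction in (\ref{ell}) gives $\nabla U_j\preceq\beta_l$ for $2\le j<l$. The product rule finishes the proof.
\end{proof}

Put $\beta=\beta_{k/2+2}$ and $\sigma=\ep+\beta$, and call a factor \emph{low} if its rank is at most $k/2+2$. In a monomial of rank $\le k+1$ the cofactor consists of low factors. Therefore
\begin{gather}
\label{sig}\nabla u\preceq\sigma,\qquad\|(U,U_1,\nabla\rho,\dv u,\curl u)\|_\infty\la\sigma,\\
\label{Fj}\|F_j\|_q+\|G_j\|_q\la\sigma\delta\qquad(1\le j\le k-1,\ 2\le q<\infty).
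\end{gather}
Call a monomial \emph{critical} if it has the form $\gamma(\rho)\,\partial_iu^j\,\psi$ with $\psi$ a component of $\Psi$. By Lemma \ref{lemEq}(i) and (\ref{sig}),
\begin{equation}\label{Fk}(F_k,G_k)=\text{critical monomials}+g,\qquad\|g\|_2\la\sigma\delta.\end{equation}

\section{Long Time Existence and Asymptotic Behavior}

We first deduce the main theorem from two lemmas, which are proved afterwards. Both hold under (\ref{boot}).

\begin{lemma}\label{lemDecay}$\int_0^T\beta(t)\,dt\la\delta^2$.\end{lemma}
\begin{lemma}\label{lemEnergy}$\sup_{[0,T]}\|U_k\|_2^2\la\delta^3$.\end{lemma}

\begin{proof}[Proof of Theorem \ref{mainTh}]
By (\ref{init}), (\ref{boot}) holds for small $T$. Whenever it holds, Lemmas \ref{lemEll} and \ref{lemEnergy} give $X(T)\la\delta^{3/2}$ and $\|\rho\|_\infty\lesssim\delta$. So $X(T)\le\delta/2$ and $|\rho|\le1/4$ if $\ep_0$ is small. Lemma \ref{lemEll}(iii) and (\ref{HN}) bound the $H^N$ norm. By continuity the solution exists, and (\ref{boot}) holds, up to $T=\ep^{-3+\eta}$.

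Since $U-U^G=\cJ MU_1$ and $\cJ$ has an integrable kernel, Lemma \ref{lemSize} gives $\|U-U^G\|_\infty\la\ep^2+\beta$. By Lemma \ref{lemDecay}, (\ref{adjust}) holds with $b=\ep^{-\eta/4}\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemDecay}]
Let $I_l=\int_0^T\beta_l\,dt$. We claim that
\begin{equation}\label{iter}I_l\la\delta^2+\delta I_{l+22}\qquad\text{if }l+22\le k-2.\end{equation}
Granting this, iterate $J=\lceil6/\eta\rceil+2$ times from $l=k/2+2$. This is allowed because $k\ge44J+8$. Since $I_{k-2}\le\ep^{-3}$ and $\delta^J\ep^{-3}\le\delta^2$, the lemma follows. To prove (\ref{iter}), write $\tilde\beta=\beta_{l+22}$.

\emph{Step 1. The wave part.} Let $\hat F_j=F_j+(\rho\rho_{j+1}/h,0,0)$, so that
\begin{equation}\label{hatF}U_{j+1}+\cL U_j=\hat F_j.\end{equation}
Iterating (\ref{ell}) and using $\cL\Theta^*=0$, we get $U_a=W_a+R_a$ with
\[W_a=\cJ^{10}U_{a+10},\qquad R_a=\jn^{-2}\Theta^*G_a-\sum_{i=0}^9\cJ^{i+1}\hat F_{a+i}.\]
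Moreover
\[(\partial_t+\cL)U_{a+10}=\cN_a:=\hat F_{a+10}-u\cdot\nabla U_{a+10}.\]
The monomials of $\cN_a$ have degree $\ge2$ and order $\ge a+11$, and their factors have rank $\le a+11$. For $0\le a\le l+11$ we have $W_a,\nabla W_a\preceq\tilde\beta$, and
\begin{align}
\label{Ra}\|R_a\|_{W^{1,r}}&\lesssim\delta^2&&(1<r<\infty),\\
\label{Rb}\|R_a\|_\infty&\la\ep^3+\delta\tilde\beta&&(a\ge2),\\
\label{Rc}\|R_a\|_{W^{1,r}}&\la\delta\tilde\beta&&(a\ge5,\ 2\le r<\infty),\\
\label{Na}\|\cN_a\|_r&\la\delta\tilde\beta&&(2\le r<\infty).
\end{align}
Indeed, (\ref{Ra}) follows from Lemma \ref{lemEll}(i); for $a=0$ this is where $\theta\in L^1$ is used. Lemma \ref{lemSize} gives (\ref{Rb}). For (\ref{Rc}) and (\ref{Na}), remove from each monomial a factor of least order. It is $O(\delta)$ in $L^r\cap L^{2r}$, and what remains has order at least $3$ and so is $\preceq\tilde\beta$.

\emph{Step 2. The normal form.} Fix $2\le j\le l$. Write each coefficient in $\cN_j$ as $\gamma(0)+\rho\tilde\gamma(\rho)$. Then $\cN_j$ is a sum of monomials of degree $\ge3$ and order $\ge13$, and of terms $Q(U_a,U_{a'})$. Here $Q$ is a constant coefficient bilinear form in its arguments and their gradients, $a'\le a$, and $5\le a\le l+11$.

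Let $\Pi=-\jn^{-2}\cL^2$ and $\Pi_\pm=\frac12(\Pi\mp i\jn^{-1}\cL)$. By (\ref{alg}), $\cL\Pi_\pm=\pm i\jn\Pi_\pm$ and $\cJ\Pi=\cJ$. For signs $\kappa,\kappa_1,\kappa_2$, the function $\Omega=\kappa\langle\xi+\zeta\rangle-\kappa_1\langle\xi\rangle-\kappa_2\langle\zeta\rangle$ satisfies
\[|\Omega|\ge\big(\langle\xi\rangle+\langle\zeta\rangle+\langle\xi+\zeta\rangle\big)^{-1}.\]
This follows from $(\langle\xi\rangle+\langle\zeta\rangle)^2-\langle\xi+\zeta\rangle^2\ge1$ by permuting the three frequencies. Define $B(f,g)$ by dividing the symbol of $\Pi_\kappa Q(\Pi_{\kappa_1}\cJ^{10}f,\Pi_{\kappa_2}\cJ^{10}g)$ by $i\Omega$ and summing over the signs. Then
\[\cL B(f,g)-B(\cL f,g)-B(f,\cL g)=\Pi Q(\cJ^{10}f,\cJ^{10}g).\]
The symbol of $B$ and its derivatives of order $\le3$ are $O(\langle\xi\rangle^{-5}\langle\zeta\rangle^{-5})$. So the symbol lies in $H^3(\R^4)$, the kernel is integrable, and $B$ obeys H\"older's inequality.

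Summing over the quadratic terms, set
\[\tilde W=W_j-\cJ^{10}\sum B(U_{a+10},U_{a'+10}).\]
Then $(\partial_t+\cL)\tilde W=\cJ^{10}\mathcal T$, where $\mathcal T$ consists of the monomials of degree $\ge3$ and the terms
\[Q(R_a,U_{a'})+Q(W_a,R_{a'})-B(\cN_a,U_{a'+10})-B(U_{a+10},\cN_{a'}).\]
For $1<r\le2$ we have
\begin{equation}\label{cubic}\|\mathcal T\|_r\la\delta^2\tilde\beta.\end{equation}
For the four displayed terms this follows from (\ref{Rc}), (\ref{Ra}) and (\ref{Na}). In a monomial of degree $\ge3$, remove two factors of least order. Their product is $O(\delta^2)$ in $L^r\cap L^{2r}$, and the rest has order at least $3$.

\emph{Step 3. Dispersion.} We use the classical Klein-Gordon estimate in $\R^2$ (\cite{MSW,Brenner}),
\[\|e^{\pm it\jn}g\|_q\lesssim\langle t\rangle^{-1+2/q}\|g\|_{W^{2,q'}},\qquad2<q<\infty.\]
With Duhamel's formula, (\ref{init}) and (\ref{cubic}), it gives
\[\int_0^T\|\tilde W\|_{W^{1,q}}\,dt\la\ep^{-6/q}\big(\delta^2+\delta^2I_{l+22}\big).\]
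Also $\|W_j-\tilde W\|_\infty\lesssim\delta\tilde\beta$. Adding (\ref{Rb}), using $\ep^3T\le\delta^2$ and taking $q$ large, we obtain (\ref{iter}).
\end{proof}

The proof of Lemma \ref{lemEnergy} rests on two propositions, again under (\ref{boot}). The first says that, against two waves, $\nabla u$ may be treated as if it were bounded by $\sigma$. Let $\cS$ be the algebra generated by $S^0$ multipliers and by multiplications with smooth functions of $\rho$.

\begin{proposition}\label{propComp}
There is a finite list $\Psi^*$, made of the components of $\Psi$ and of images of components of $U_k$ under operators in $\cS$, with the following property. Let $f(t,x)$ be real, with $|f|+|Df|\le\ep^{-3}$ and $|\nabla f|\le\ep^{-3}(1+|\nabla u|)$. Then for any components $\psi_1,\psi_2$ of $\Psi$ and any $t\le T$,
\[\Big|\int_0^t\!\!\int f\,\partial_iu^j\,\psi_1\psi_2\,dx\,ds\Big|\la\ep^3+\int_0^t\!\!\int\sigma|f||\Psi^*|^2\,dx\,ds.\]
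\end{proposition}

The second is a local energy estimate. Let $H(z)=(\ep^2+|z|^2)^{-1/2}$. Its translates are $A_2$ weights, uniformly in $\ep$.

\begin{proposition}\label{propLED}
Uniformly over all particle paths $y(t)$,
\[\int_0^T\!\!\int H(x-y(t))\,|\Psi(t,x)|^2\,dx\,dt\la(1+\ep T)\delta^2.\]
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lemEnergy}]
\emph{Step 1. The vortex potential.} Let $\mathsf V=\ep H*|\theta|$. The measure $|\theta|\,dx$ is transported by the flow and has mass at most $\ep$. So Proposition \ref{propLED} and Lemma \ref{lemDecay} give
\begin{equation}\label{Vint}
\int_0^T\!\!\int(\mathsf V+\beta)|\Psi|^2\la\ep^2(1+\ep T)\delta^2+\delta^4\lesssim\delta^4.
\end{equation}
The same bound holds for $\Psi^*$, because $\mathsf V$ is a superposition of translates of $H$. We claim the pointwise estimate
\begin{equation}\label{Vpt}\sigma|U|+|U|^2+|U_1|\la\mathsf V+\beta.\end{equation}

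A multiplier of order $-1$ has a kernel bounded by $C|z|^{-1}\langle z\rangle^{-3}$, hence by $CH(z)+C|z|^{-1}1_{|z|<\ep}$. If $g\preceq m$, the convolution of $|g|$ with $|z|^{-1}\langle z\rangle^{-3}$ is $\la m$, and its convolution with $|z|^{-1}1_{|z|<\ep}$ is $\la\ep m$. So (\ref{ell}) with $j=0$ gives
\[|U|\la H*|\theta|+\ep^2+\beta.\]
With (\ref{sig}), this bounds the first two terms of (\ref{Vpt}). The same formula shows that $(U,\nabla U)=\mathcal K\theta+g$, where $\mathcal K$ is a vector of $S^0$ multipliers and $g\preceq\ep^2+\beta$. Since $|F_1|+|G_1|\lesssim|U|^2+|\nabla U|^2+|U_1|^2$, (\ref{ell}) with $j=1$ gives
\[|U_1|\la\beta+H*|\mathcal K\theta|^2\lesssim\beta+H*\theta^2\lesssim\beta+\mathsf V.\]
The middle step is the weighted $L^2$ bound for $\mathcal K$. This proves (\ref{Vpt}).

\emph{Step 2. Negligible terms.} For a function $g$ of time, write $g\equiv0$ if $\sup_{t\le T}|\int_0^tg\,ds|\la\delta^3$. Let $\psi_1,\psi_2$ be components of $\Psi$. The following terms are $\equiv0$.
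\begin{itemize}
\item[(a)] $\int m\psi_1\psi_2$ with $|m|\lesssim|U|^2+|U_1|$, by (\ref{Vint}) and (\ref{Vpt}). By (\ref{first}) this includes $m=\dv u$ and $m=U\nabla\rho$.
\item[(b)] $\int\gamma(\rho)\phi\,\partial_iu^j\,\psi_1\psi_2$ with $\phi$ a component of $U$, by Proposition \ref{propComp}, (\ref{Vint}) and (\ref{Vpt}).
\item[(c)] $\int mf_1f_2$, where $m$ is a monomial of order $\ge3$ in low factors and $f_1,f_2$ are factors of rank at most $k-1$ and $k$. This is $\la\beta\delta^2$ by Lemmas \ref{lemEll} and \ref{lemSize}, and Lemma \ref{lemDecay} applies.
\item[(d)] The derivative of a function that is $O(\delta^3)$.
\end{itemize}
Put $v=u_{k-1}$, $\pi=\rho_{k-1}$, $p=\rho_k$, $S=F^\rho_{k-1}$ and $\tau=\tr(\nabla u\nabla v)$. By (\ref{eqj}),
\begin{equation}\label{two}\dv v=S-p/h,\qquad Du_k=-\nabla p-u_k^\perp+F_k^u.\end{equation}
Lemma \ref{lemId} and (\ref{V3}), together with (a), (b) and (c), give
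\begin{equation}\label{Ered}
\ddt\mathcal E_k\equiv-(2k+1)\int h^2\tau\dv v\equiv(2k+1)\Big(\int p\tau-\int S\tau\Big).
\end{equation}
We show that both integrals on the right are negligible.

\emph{Step 3.} Let $\tau'=\tr(\nabla u\nabla u_{k-2})$. By Lemma \ref{lemEq}(iii) and (c), $\int S\tau\equiv k\int\tau'\tau$. The difference $\tau-D\tau'$ is $\nabla u_{k-2}$ times monomials of order $2$. Hence, by (c) and (d),
\[\int S\tau\equiv k\int\tau'D\tau'\equiv\frac k2\ddt\int\tau'^2\equiv0.\]

\emph{Step 4.} Write $\nabla_u=u\cdot\nabla$ and consider
\[\mathcal P=\int\nabla_uv\cdot\big(u_k+\tfrac12v^\perp\big)+S\,\nabla_u\pi=O(\delta^3).\]
We have $\ddt\int g=\int(Dg+g\dv u)$ and $[D,\nabla_u]=(u_1-\nabla_uu)\cdot\nabla$. The terms produced by $\dv u$ and by this commutator are of types (a), (b) and (c). By (\ref{two}),
\[\ddt\mathcal P\equiv\int\nabla_uu_k\cdot\big(u_k+\tfrac12v^\perp\big)+\nabla_uv\cdot\big(-\nabla p-\tfrac12u_k^\perp+F_k^u\big)+S\nabla_up+DS\,\nabla_u\pi.\]
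The monomials of $F_k^u$ and $DS$ have rank $k+1$, degree $\ge2$ and no factor of rank $0$. Those with a principal factor of rank $k$ contribute terms of type (a) or (b). The others have cofactors of order $\ge2$ and contribute terms of type (c), thanks to the extra factor $u$.

The operator $\nabla_u$ is skew-adjoint up to $\dv u$. Therefore $\int\nabla_uu_k\cdot u_k\equiv0$, the two terms containing $\perp$ cancel up to terms of type (a), and
\[-\int\nabla_uv\cdot\nabla p=\int p\,(\tau+\nabla_u\dv v)\equiv\int p\tau-\dv v\,\nabla_up.\]
Using (\ref{two}) once more,
\[\ddt\mathcal P\equiv\int p\tau+\frac ph\nabla_up=\int p\tau-\frac12p^2\dv\frac uh\equiv\int p\tau.\]
By (d), $\int p\tau\equiv0$. So (\ref{Ered}) gives $\ddt\mathcal E_k\equiv0$, and the lemma follows from Lemma \ref{lemEll}(ii) and (\ref{init}).
\end{proof}

\section{Local Energy Decay along Particle Paths}

We prove Proposition \ref{propLED}, using Lemma \ref{lemDecay} and Proposition \ref{propComp}. Fix $0<\nu\le1/2$. It suffices to prove the estimate with an extra factor $\ep^{-4\nu}$, and constants may now depend on $\nu$. Let $z=x-y(t)$ and
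\[H_\mu(z)=(\mu^{-2}+|z|^2)^{-1/2},\qquad\|g\|_\omega^2=\int\omega(z)|g(x)|^2\,dx.\]
Thus $H=H_{1/\ep}$. The weights $\omega=H_\mu^\alpha$ with $1\le\mu\le\ep^{-1}$ and $1/2\le\alpha\le1$ are uniformly in $A_2$. They satisfy $\|g\|_\omega\la\|g\|_2+\|g\|_4$, so by (\ref{Fj}),
\begin{equation}\label{Fw}\|F_{k-1}\|_\omega+\|G_{k-1}\|_\omega\la\sigma\delta.\end{equation}
By Lemma \ref{lemDecay}, $\int_0^T\sigma\,dt\la1+\ep T$. Hence, by (\ref{ell}) and (\ref{Fw}), it is enough to estimate $\int_0^T\|U_k\|_H^2\,dt$. Let $\lambda_0$ be a large dyadic constant, to be chosen in terms of $\nu$.

\emph{Step 1. Low frequencies.} Iterating (\ref{hatF}),
\[P_{\le\lambda_0}U_k=(-\cL)^{k-2}P_{\le\lambda_0}U_2+\sum_{j=2}^{k-1}(-\cL)^{k-1-j}P_{\le\lambda_0}\hat F_j.\]
Since $\|\hat F_j\|_2\la\sigma\delta$, the sum is $\la\sigma\delta$ in $L^2\cap L^4$. The first term is $O(\delta)$ in $L^2$ and $O(\beta)$ in $L^\infty$. Splitting its integral at $|z|=\delta/\beta$ gives
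\[\|P_{\le\lambda_0}U_k\|_H^2\la\delta\beta+\sigma^2\delta^2.\]
The time integral of the right side is $\la(1+\ep T)\delta^2$.

\emph{Step 2. Reduction for high frequencies.} We shall prove
\begin{equation}\label{high}
\int_0^T\|P_{>\lambda}U_k\|_{H_\lambda}^2\,dt\la\ep^{-4\nu}(1+\ep T)\delta^2,\qquad\lambda_0\le\lambda\le\ep^{-1}.
\end{equation}
This suffices. Indeed, $g=(P_{>\lambda}-P_{>2\lambda})U_k$ is reproduced by convolution with a Schwartz kernel $\mathcal K_\lambda$ at scale $\lambda^{-1}$. So $|g|^2\lesssim|\mathcal K_\lambda|*|g|^2$, while $|\mathcal K_\lambda|*H\lesssim H_\lambda$. Hence $\|g\|_H\lesssim\|g\|_{H_\lambda}$. There are $O(\log(1/\ep))$ such dyadic pieces, and for the remaining piece $P_{>\lambda}U_k$ with $\lambda\sim\ep^{-1}$ we have $H_\lambda\sim H$.

Fix $\lambda$ and write $P=P_{>\lambda}$,
\[Y=(\pi,v)=PU_{k-1},\qquad Y'=(p,w)=PU_k.\]
Morrey's inequality $|u(x)-u(x')|\lesssim|x-x'|^{1-2/q}\|\nabla u\|_q$, (\ref{sig}) and Schur's test, applied to the kernel of $P_{\le\lambda}$, give
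\begin{equation}\label{comm}
\begin{gathered}
\|[D,P]g\|_2+\|[h,P]\nabla g\|_2+\lambda\|[M,P]g\|_2\la\sigma\|g\|_2,\\
\|[D,P]g\|_2\la\lambda^{-1}\sigma\|\nabla g\|_2.
\end{gathered}
\end{equation}
By H\"older's inequality, with $\nabla u$ in $L^q$ for large $q$, we also have
\begin{equation}\label{bern}
\int|\nabla u||\Psi||g|\la\sigma\delta B\qquad\text{if }\|g\|_r\lesssim\lambda^{1-2/r}B\text{ for }2\le r\le4.
\end{equation}
By Bernstein's inequality this applies to $g=P_{\le\lambda}g'$ with $B=\|g'\|_2$, and to $g=\lambda\pi$ with $B=\delta$.

Apply $P$ to (\ref{eqj}) with $j=k$, after multiplying the first equation by $h$. We get
\begin{equation}\label{sys}
Dp+h\dv w=f_1,\qquad Dw+\nabla p+w^\perp=f_2,\qquad\curl w-p=f_3.
\end{equation}
By (\ref{Fk}), (\ref{comm}) and the dual form of (\ref{bern}), each $f_i$ is a sum of critical monomials and of a term that is $\la\sigma\delta$ in $L^2$.

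\emph{Step 3. The multipliers.} Let $\mu=\lambda/\lambda_0$ and $\omega=H_\mu^{1-\nu}$. Let $\chi$ be a smooth radial cutoff equal to $1$ on the unit ball, and put
\[Z=\chi(\ep^3z)\,\omega z,\qquad W=\tfrac12\dv Z-\tfrac\nu2\omega.\]
Then $\nabla Z\ge\nu\omega I$ for $|z|\le\ep^{-3}$, and $\omega\le\ep$ elsewhere. Also $\omega\le\lambda$, and since $Dz=u(x)-u(y)=O(\delta)$,
\[|Z|\lesssim\ep^{-3\nu},\qquad|\nabla Z|+|W|\lesssim\omega,\qquad|DZ|\lesssim\delta\omega,\qquad|\nabla W|+|DW|\lesssim\mu\omega.\]
The constants here do not depend on $\lambda_0$. Denote by $e$ any function of time such that
\[\Big|\int_0^Te\,dt\Big|\la\ep^{-3\nu}(1+\ep T)\delta^2.\]
Any term that is $\la\ep^{-3\nu}\sigma\delta^2$ is of this kind.

Use (\ref{sys}) and the identity $w\dv w=\dv(w\otimes w)-\frac12\nabla|w|^2-w^\perp\curl w$. The Coriolis term cancels against $w^\perp\curl w$ up to $(1-1/h)pw^\perp+f_3w^\perp$. With (\ref{sig}) we obtain
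\begin{equation}\label{mom}
\begin{split}
\ddt\int\frac phZ\cdot w={}&\int\partial_iZ^jw^iw^j+\frac12\dv Z\Big(\frac{p^2}h-|w|^2\Big)+O(\delta\|Y'\|_\omega^2)\\
&+\int Z\cdot\Big(\frac{f_1w+pf_2}h+f_3w^\perp\Big)+e.
\end{split}
\end{equation}
The last integral is also of type $e$. Indeed, up to terms of this type we may replace the $f_i$ by their critical monomials and then, by (\ref{bern}), replace $(p,w)$ by $U_k$. What remains is covered by Proposition \ref{propComp} with $f=\gamma(\rho)Z^i$.

Next, $D\pi=p+[D,P]\rho_{k-1}$ and $\nabla\pi=-w-v^\perp+PF^u_{k-1}$. Integrating $W\pi\dv w$ by parts, we find
\begin{equation}\label{equi}
\ddt\int W\frac{\pi p}h=\int W\Big(\frac{p^2}h-|w|^2\Big)+O\big((\mu\|Y\|_\omega+\|F_{k-1}\|_\omega)\|Y'\|_\omega\big)+e.
\end{equation}
Here $e$ collects the terms containing $[D,P]\rho_{k-1}$, $f_1$ and $\dv u$. They are $\la\sigma\delta^2$ by (\ref{comm}), (\ref{bern}), $|W|\lesssim\lambda$ and $\|\lambda\pi\|_2\lesssim\delta$.

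To bound $Y$, apply $P=P_{>\lambda/2}P$ to (\ref{ell}) with $j=k-1$. The symbols of $\lambda P_{>\lambda/2}\cJ$ and $\lambda P_{>\lambda/2}\jn^{-2}\Theta^*$ are bounded in $S^0$, and $P(MU_k)=MY'-[M,P]U_k$. By (\ref{Fw}) and (\ref{comm}),
\begin{equation}\label{Y}\mu\|Y\|_\omega\le C\lambda_0^{-1}\big(\|Y'\|_\omega+r(t)\big),\qquad r(t)\la\sigma\delta,\end{equation}
with $C$ independent of $\lambda_0$.

\emph{Step 4. Conclusion.} Subtract (\ref{equi}) from (\ref{mom}). The main terms combine to
\[\int\partial_iZ^jw^iw^j+\frac\nu2\omega\Big(\frac{p^2}h-|w|^2\Big)\ge\frac\nu3\|Y'\|_\omega^2-C\ep\delta^2.\]
Choose $\lambda_0$ large and then $\ep$ small. By (\ref{Y}), (\ref{Fw}) and Young's inequality,
\[\frac\nu6\|Y'\|_\omega^2\le\ddt\int\frac ph(Z\cdot w-W\pi)+e.\]
The integral under the derivative is $O(\ep^{-3\nu}\delta^2)$. Integrating in time and using $H_\lambda\le\lambda_0\ep^{-\nu}\omega$ gives (\ref{high}). This proves Proposition \ref{propLED}.\qed

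\section{Appendix: Proof of Proposition \ref{propComp}}

The proof uses only Sections 2 and 3. We derive one identity and apply it twice. At level $n=k+1$ it gives a crude bound, which then controls the errors at level $n=k$. Put
\[c=\sqrt h,\qquad\mathsf A=2+\sup_{[0,T]}A_{k+1},\qquad E_{k+1}=KA_{k+1},\qquad E_k=\log\mathsf A.\]
Denote by $O_n$ any function with $L^2$ norm $\lesssim E_n$, and by $\cS U_n$ the span of the images of the components of $U_n$ under $\cS$. Since $\|\nabla\rho\|_\infty\lesssim1$, operators in $\cS$ are bounded on $L^2$ and on $H^1$. We use the Calder\'on-Coifman-Meyer theorem (\cite{CM,Taylor}): if $m$ is a Fourier multiplier with symbol in $S^1$, then
\begin{equation}\label{CM}\|[m,a]g\|_2\lesssim\|a\|_{W^{1,\infty}}\|g\|_2.\end{equation}

\emph{Step 1. Commutators.} We claim that for $g\in\cS U_n$ and $\mathcal K\in\cS$, the functions
\begin{equation}\label{On}[c\jn,\mathcal K]g,\qquad[D,\mathcal K]g,\qquad|\nabla u||g|,\qquad|\nabla u||\Psi_n|,\qquad F_n\end{equation}
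are $O_n$. By the Leibniz rule it suffices to treat generators $\mathcal K$ of $\cS$. The first function is $O(A_n)$ in $L^2$ by (\ref{CM}). The last is controlled by the fourth, through Lemmas \ref{lemEq} and \ref{lemEll}. For $n=k+1$ the remaining claims follow from (\ref{CM}) and $\|\nabla u\|_\infty\le K$.

Let $n=k$. By Lemma \ref{lemEll}(i), $\|g\|_{H^1}+\|\Psi_k\|_4\lesssim\mathsf A$. With $q=4+\log\mathsf A$, Lemma \ref{lemEll}(iii) gives
\[\big\||\nabla u||g|\big\|_2\le Cq\|g\|_2^{1-4/q}\|g\|_4^{4/q}\lesssim\log\mathsf A,\]
and likewise for $\Psi_k$. If $\mathcal K$ is a function of $\rho$, then $[D,\mathcal K]$ is a bounded function. If $\mathcal K$ is a multiplier, split $u$ at frequency $\mathsf A^2$ in $[D,\mathcal K]=[u\cdot\nabla,\mathcal K]$. The low part has Lipschitz norm $O(\log\mathsf A)$, and (\ref{CM}) applies. The high part is $O(\mathsf A^{-1})$ in $L^\infty$, since $u$ is bounded in $W^{1,4}$, so it contributes $O(\mathsf A^{-1}\|g\|_{H^1})=O(1)$. This proves the claim.

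\emph{Step 2. Half waves.} Let $\alpha_1=\rho_n/c$ and $\alpha_2=\jn^{-1}\dv u_n$. By (\ref{eqj}) and Step 1,
\[D\alpha_1=-c\jn\alpha_2+O_n,\qquad D\alpha_2=c\jn\alpha_1+O_n.\]
Call $\phi=\mathcal K(\alpha_1\pm i\alpha_2)$ with $\mathcal K\in\cS$ a \emph{half wave}. By Step 1 it satisfies
\begin{equation}\label{half}D\phi=\pm ic\jn\phi+O_n.\end{equation}
We have $\rho_n=c\alpha_1$ and
\[u_n=-\nabla\jn^{-1}\alpha_2+\jn^{-2}\big(u_n-\nabla^\perp(\rho_n+G_n)\big).\]
The last term is $O(A_n)$ in $L^2\cap L^4$, because $\|G_n\|_{4/3}\lesssim A_n$. Also $F_{n-1}$ and $G_{n-1}$ are $O(A_n)$ in $L^2\cap L^4$. So (\ref{ell}) with $j=n-1$ yields
\begin{equation}\label{dec}\Psi_n=\text{a finite sum of half waves}+\Psi_n^\flat,\qquad\|\Psi_n^\flat\|_4\lesssim A_n.\end{equation}

Let $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. To a half wave $\phi$ with sign $\pm$ associate the half wave $\phi'=\mp2i\partial\jn^{-1}\phi$. By (\ref{half}) and $4\partial\bar\partial=\Delta$,
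\[2c\,\partial\phi=D\phi'+O_n,\qquad2c\,\bar\partial\phi'=D\phi+O_n.\]
Therefore any two half waves $\phi,\varphi$, of equal or opposite signs, satisfy the conservation law
\begin{equation}\label{law}
\big\|2c\big(\partial(\phi\varphi)+\bar\partial(\phi'\varphi')\big)-D(\phi'\varphi+\phi\varphi')\big\|_1\lesssim E_nA_n.
\end{equation}
Let $\Psi_n^*$ list the components of $\Psi_n$, the half waves in (\ref{dec}), and their associates. Then $|\Psi_n^\flat|\lesssim|\Psi_n^*|$ and $\|\Psi_n^*\|_2\lesssim A_n$. We take $\Psi^*=\Psi_k^*$.

\emph{Step 3. The identity.} Let $\Lambda\ge2$ and $\tilde u=P_{>\Lambda}u$. Then
\begin{equation}\label{small}\|\tilde u\|_\infty+\|D\tilde u\|_\infty\lesssim\Lambda^{-1/2}.\end{equation}
Indeed, $D\tilde u=P_{>\Lambda}u_1-[u\cdot\nabla,P_{\le\Lambda}]u$, and $u$ and $u_1$ are bounded in $W^{1,4}$. By Morrey's and H\"older's inequalities, the commutator is $O(\Lambda^{-1/2}\|\nabla u\|_8^2)$ in $L^\infty$.

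Put $\mathsf w=\tilde u^1-i\tilde u^2$. Every entry of $\nabla\tilde u$ is a linear combination of $\partial\mathsf w$, $\bar\partial\mathsf w$ and their complex conjugates. Of these, $\bar\partial\mathsf w=\frac12P_{>\Lambda}(\dv u-i\curl u)$ is bounded, and only $\partial\mathsf w$ is a problem.

Suppose $f$ is real, $|f|+|Df|\le\Gamma$ and $|\nabla f|\le\Gamma(1+|\nabla u|)$. Integrate $\partial$ by parts, apply (\ref{law}), and integrate $\bar\partial$ and $D$ by parts. By (\ref{small}) and (\ref{On}),
\[\int f\,\partial\mathsf w\,\phi\varphi=-\int f\,\bar\partial\mathsf w\,\phi'\varphi'-\ddt\int\frac{f\mathsf w}{2c}(\phi'\varphi+\phi\varphi')+O(\Gamma\Lambda^{-1/2}E_nA_n).\]
Thus the unbounded derivative of $\mathsf w$ has been exchanged for the bounded one. Set
\[\Sigma=\|\nabla P_{\le\Lambda}u\|_\infty+\|\dv u\|_\infty+\|\curl u\|_\infty.\]
Insert (\ref{dec}), and treat the conjugate of $\partial\mathsf w$ by conjugating the integral. For any components $\psi_1,\psi_2$ of $\Psi_n$ we obtain
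\begin{equation}\label{key}
\begin{split}
\int f\,\partial_iu^j\,\psi_1\psi_2={}&\ddt O(\Gamma\Lambda^{-1/2}A_n^2)+O(\Gamma\Lambda^{-1/2}E_nA_n)\\
&+O\Big(\Sigma\int|f||\Psi_n^*|^2+\int|f||\nabla\tilde u||\Psi_n^\flat||\Psi_n^*|\Big).
\end{split}
\end{equation}

\emph{Step 4. The crude bound.} Take $n=k+1$ in Lemma \ref{lemId}. By Lemma \ref{lemEll}(i), $|\mathcal R_{k+1}|\lesssim A_{k+1}^2$. Apply (\ref{key}) to the terms of $V_3(u,v,v)$, with $f=h^2$, $\Gamma\sim1$ and $\Lambda=(K/\delta)^2$. By Lemma \ref{lemEll}(iii), $\Sigma\lesssim\log\Lambda\lesssim\ep^{-3}$. The last integral in (\ref{key}) is $O(A_{k+1}^2)$ by H\"older's inequality. The term under the time derivative is $O(\delta A_{k+1}^2)$, and it is absorbed by means of Lemma \ref{lemEll}(ii). Hence
\[A_{k+1}^2(t)\lesssim\delta^2+\ep^{-3}\int_0^tA_{k+1}^2\,ds.\]
Gronwall's lemma gives $E_k=\log\mathsf A\lesssim\ep^{-6}$.

\emph{Step 5. The fine bound.} Now take $n=k$, $\Gamma=\ep^{-3}$ and $\Lambda=\ep^{-30}$ in (\ref{key}). By Step 4 and $T\le\ep^{-3}$, the first two terms on the right contribute $O(\ep^3)$ after integration in time. By (\ref{sig}) and Bernstein's inequality from $L^q$ with $q$ large, $\Sigma\la\sigma$.

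For the last term fix $\nu>0$ and split $\nabla\tilde u$ according to whether $|\nabla\tilde u|\le\ep^{-\nu}\sigma$. The first part contributes $O(\ep^{-\nu}\sigma\int|f||\Psi^*|^2)$. Since $\nabla\tilde u\preceq\sigma$, Chebyshev's inequality in $L^q$ with $q$ large shows that the second part has $L^4$ norm at most $\ep^9$. By (\ref{dec}), its contribution after integration in time is $O(\Gamma\ep^9T)=O(\ep^3)$. As $\nu$ is arbitrary, Proposition \ref{propComp} follows.\qed

\end{document}
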